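\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zi}{\mathbb{Z}[\mathrm{i}]}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{The Degrees of Freedom of Two-Way and Multiway Relay Networks with Distributed Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Gaussian networks in which $L$ clusters of $K$ users exchange data through $N$ relays that cannot communicate with one another. Every node has one antenna. For $N\le KL$ and almost all constant channel gains, a functional-decode-forward strategy is shown to achieve $K^2LN/[(K-1)(KL+(K-1)N)]$ sum degrees of freedom (DoF). A matching upper bound is proved for a range of parameters that includes $2K\le N\le(L-2)K$ and, when $K=2$, all $2\le N\le 2L-2$. In particular, the two-way $N\times N\times N$ network has exactly $4N/3$ DoF for every $N\ge2$. For $N=2$ this closes the gap between the known bounds of $2$ and $8/3$. The upper bound allows the relays to cooperate and the users to exploit feedback, so neither increases the DoF in this range.
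\end{abstract}

\section{Introduction}

We consider a relay network in which users are grouped into $L$ clusters of size $K\ge2$, and each user wants the messages of all other users in its cluster. The users do not hear one another. They are served by $N$ \emph{distributed} relays, each of which must act on its own received signal alone. Such a network arises when many conversations share a set of repeaters that have no backhaul.

The basic case is $K=2$ and $L=N$. This is the two-way $N\times N\times N$ network: $N$ users on one side exchange messages with $N$ partners on the other side through $N$ relays. What is known about its sum degrees of freedom (DoF) comes from three lines of work:
\begin{itemize}
\item \emph{One-way operation}: If the traffic flows in one direction, the network has $N$ DoF. This was proved by Gou \emph{et al.}~\cite{gou222} for $N=2$, and by Shomorony and Avestimehr~\cite{and} for all $N$.
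\item \emph{Two-way operation}: For $N=1$, two-way traffic doubles the DoF~\cite{wilson,nam}. For $N=2$, Ashraphijuo \emph{et al.}~\cite{aaw} proved an upper bound of $8/3$, and achieved it when the relays are given caches.
\item \emph{Co-located relays}: Merging the relays into one node gives an upper bound. The bound of Liu and Tao~\cite{liutao} yields $4N/3$ for even $N$, and $4N^2/(3N-1)$ for odd $N\ge3$.
\end{itemize}
To our knowledge, the DoF without caches or relay cooperation has not been determined for any $N\ge2$, and the best lower bound has been the one-way value $N$. We show that the answer is $4N/3$, as a special case of a result for general $(L,K,N)$.

\subsection{Functional-Decode-Forward}

Our starting point is the functional-decode-forward (FDF) strategy of Ong, Johnson, and Kellett~\cite{ojk}, which achieves the capacity of a single cluster with a single relay over a finite field. In their strategy the users share a linear code and transmit two at a time. The relay decodes only the sums $W_1+W_2,\dotsc,W_{K-1}+W_K$ and broadcasts them. Any one message then unlocks all the others.

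With distributed relays, no relay can be expected to decode these sums, since each one hears every cluster. We let the relays decode them \emph{collectively}. Messages are written as polynomials over a finite field, in variables that form an $N\times N$ matrix $\xi$. If $\sigma$ is a vector of $N$ pairwise sums, then relay $r$ decodes the $r$-th entry of $\xi\sigma$ and forwards it. The downlink is arranged to multiply the forwarded vector by the adjugate of $\xi$. Each user thus obtains $\det(\xi)$ times the sums of its own cluster, and finishes as in~\cite{ojk}.

The idea of making the second hop invert the first through polynomial signals is the aligned network diagonalization of~\cite{and}. There, each stream has one source and one destination. Here a stream is the sum of the signals of several users and must reach all of them, and a generic channel cannot be diagonalized for all these users at once. Two further steps handle this. First, we split the downlink matrix so that $N$ users see no interference from a given group of $N$ streams, while each remaining user sees that interference in a single aligned dimension. Second, we obtain the uplink from a downlink scheme by lattice duality.

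\subsection{Other Related Work}

The clustered multiway relay channel was introduced by G\"und\"uz \emph{et al.}~\cite{gunduz}. Its DoF with one multi-antenna relay was studied in~\cite{tianyener,liutao} for pairwise exchange, and by Yuan~\cite{yuan} for full data exchange. Linear schemes for distributed two-way relays appear in~\cite{rankov,wyy}.

Alignment along monomials is due to Cadambe and Jafar~\cite{cj}, and its form for constant channels to Motahari \emph{et al.}~\cite{motahari}. Niesen and Whiting~\cite{nw} used it to let separate receivers decode linear equations. It was applied to multicast downlinks in~\cite{gjw,maddah}, and~\cite{maddah} also combines it with zero forcing. Equations decoded on a downlink, and their duality with the uplink, appear in~\cite{hongcaire,hns}. Our upper bound refines the genie argument of~\cite{liutao}, and the entropy inequality behind it is of the kind used in the genie chains of~\cite{genie}.

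\subsection{Organization}

Sec.~\ref{sec:model} gives the model and the published results that we use. Sec.~\ref{sec:upper} proves the upper bound. Sec.~\ref{sec:fields} converts each hop into a linear channel over a finite field. Sec.~\ref{sec:fdf} builds the FDF strategy on these channels and states the main theorem. Sec.~\ref{sec:case} examines the two-way $N\times N\times N$ network, and Sec.~\ref{sec:conclusion} concludes.

\section{Channel Model}\label{sec:model}

Let $\mathcal U$ be the set of $KL$ users. We use $u$ and $a$ for users, $k$ for clusters, and $r\in\{1,\dotsc,N\}$ for relays. We write $u\sim a$ when $u$ and $a$ belong to the same cluster, including when $u=a$.

\begin{definition}
In the $(L,K,N)$ network, relay $r$ and user $u$ receive
\begin{align}
Y_r&=\sum_{u\in\mathcal U}H_{ru}X_u+Z_r,\\
Y_u&=\sum_{r=1}^N G_{ur}X_r+Z_u,
\end{align}
respectively. The noises are $\mathcal{CN}(0,1)$ and independent across nodes and time. The complex matrices $H$ (uplink) and $G$ (downlink) are fixed and known to all nodes. Every node is full duplex and has average power at most $P$.
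\end{definition}

\begin{definition}
In a code of length $n$, user $u$ has a message $W_u$ of rate $R_u$. The messages are independent and uniform. The input $X_u[t]$ is a function of $(W_u,Y_u^{t-1})$, and $X_r[t]$ is a function of $Y_r^{t-1}$. User $u$ estimates $(W_a)_{a\sim u}$ from $(W_u,Y_u^n)$.
\end{definition}

Rates are \emph{achievable} if the probability that some estimate is wrong can be made to vanish. Let $C(P)$ be the supremum of $\sum_uR_u$ over achievable rates. The \emph{sum DoF} is $D=\lim_{P\to\infty}C(P)/\log P$. Lower and upper bounds on $D$ refer to the lower and upper limits. Logarithms are to base $2$, and ``almost every'' refers to Lebesgue measure. We set
\begin{equation}
\Lambda=KL+(K-1)N,\qquad D^*=\frac{K^2LN}{(K-1)\Lambda}.
\end{equation}

\begin{definition}
The triple $(L,K,N)$ is \emph{tight} if there are $L$ orthogonal projections of rank $K$ on $\C^N$ whose sum is $(KL/N)I$.
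\end{definition}

Tightness implies $K\le N\le KL$.

\subsection{Existing Results}

Tight triples were classified by Casazza \emph{et al.}~\cite{cfmwz}; see also~\cite{blr}. We need only the following cases.

\begin{lemma}\label{lem:tight}
The triple $(L,K,N)$ is tight if
\begin{enumerate}
\item $K$ divides $N$ and $N\le KL$, or
\item $2K\le N\le(L-2)K$, or
\item $K=2$ and $2\le N\le 2L-2$.
\end{enumerate}
\end{lemma}

For case 1, take $L$ unit vectors $v_k$ forming a tight frame of $\C^{N/K}$, and use $v_kv_k^*\otimes I_K$. Case 2 is the sufficient condition $L\ge\lceil N/K\rceil+2$ of~\cite{cfmwz}. In case 3, only $N=3$ and $N=2L-3$ remain. For $N=3$ use $I-v_kv_k^*$ with a unit-norm tight frame of $\C^3$. The Naimark complement~\cite{cfmwz,blr} of this family gives $N=2L-3$.

The next result is the finiteness criterion for the Brascamp--Lieb inequality~\cite{bcct}, in the entropic form of~\cite{cce}.

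\begin{lemma}\label{lem:bl}
Let $B_k:\R^d\to\R^{d_k}$ be surjective linear maps and let $p_k>0$. Suppose that $d=\sum_kp_kd_k$, and that $\dim V\le\sum_kp_k\dim B_kV$ for every subspace $V$. Then there is a constant $c$ such that
\[
h(X)\le\sum_kp_kh(B_kX)+c
\]
for every $X$ with finite differential entropy and finite second moment.
\end{lemma}

We also use the extremality criterion of Aka \emph{et al.}~\cite{abrs}.

\begin{lemma}\label{lem:abrs}
Let $\Phi$ be an analytic map from a connected open subset of a Euclidean space to the real $e\times d$ matrices, where $e<d$. Suppose that $\max_x\dim\Phi(x)V\ge(e/d)\dim V$ for every subspace $V\subseteq\R^d$. Then for almost every $x$ and every $\epsilon>0$ there is $c>0$ such that
\[
\|\Phi(x)z\|\ge c\|z\|^{1-d/e-\epsilon}\quad\text{for all }z\in\mathbb Z^d\setminus\{0\}.
\]
\end{lemma}

The last result is a transference theorem of Banaszczyk~\cite{banaszczyk}.

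\begin{lemma}\label{lem:ban}
If every nonzero vector in a lattice of rank $d$ has norm at least $c$, then the dual lattice has covering radius at most $d/(2c)$.
\end{lemma}

\section{An Upper Bound to the Degrees of Freedom}\label{sec:upper}

In this section, $X\in\C^N$ collects the relay inputs and $Y\in\C^{KL}$ collects the user outputs. We write $G_k$, $Y_k$, and $W_k$ for the rows of $G$, the outputs, and the messages of cluster $k$.

\begin{lemma}\label{lem:entropy}
Let $(L,K,N)$ be tight. For almost every $G$ there is a constant $c$ such that
\begin{equation}\label{eq:entropy}
I(X;Y)\le\frac{N}{KL}\sum_{k=1}^LI(X;Y_k)+c
\end{equation}
for every $X$ that has finite second moment and is independent of the noise.
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:entropy}]
We first show that, for almost every $G$,
\begin{equation}\label{eq:dim}
f(V)\triangleq\frac{N}{KL}\sum_k\dim G_kV-\dim V\ge0
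\end{equation}
for all complex subspaces $V$. Let $\Pi_k$ be the projections given by tightness, and let $\Pi_V$ be the orthogonal projection onto $V$. If $G_k^*G_k=\Pi_k$, then $\dim G_kV\ge\operatorname{tr}(\Pi_k\Pi_V)$, and summing over $k$ gives \eqref{eq:dim}.

For each value of $\dim V$, the pairs $(G,V)$ that violate \eqref{eq:dim} form a Zariski-closed set. Grassmannians are projective, so the matrices $G$ occurring in such pairs also form a Zariski-closed set. This set omits the example above and is therefore null.

Next we extend \eqref{eq:dim} to real subspaces, with real dimensions. On these, $f$ is submodular and $f(\mathrm iV)=f(V)$. Let $V$ be a minimizer of $f$ of largest dimension. Then
\[
f(V+\mathrm iV)\le2f(V)-f(V\cap\mathrm iV)\le f(V),
\]
so $V=\mathrm iV$. Thus $V$ is complex and $f(V)\ge0$.

Let $\tilde X=X+\tilde Z$, with $\tilde Z\sim\mathcal{CN}(0,I)$ independent of everything else. Lemma~\ref{lem:bl} now gives
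\begin{equation}\label{eq:bl}
h(\tilde X)\le\frac{N}{KL}\sum_kh(G_k\tilde X)+O(1).
\end{equation}
Here and below in this proof, $O(1)$ does not depend on the law of $X$.

Suppose that $U=BX+Z_1$ and $U'=TBX+Z_2$, where $B,T$ are fixed matrices and $Z_1,Z_2$ are independent nonsingular Gaussian noises. Then
\begin{align*}
I(X;U')&\le I(X;U)+I(X;U'|U)\\
&\le I(X;U)+h(Z_2-TZ_1)-h(Z_2).
\end{align*}
Taking $(U,U')=(\tilde X,Y)$ gives $I(X;Y)\le h(\tilde X)+O(1)$. Taking $(U,U')=(Y_k,G_k\tilde X)$ gives $h(G_k\tilde X)\le I(X;Y_k)+O(1)$. Together with \eqref{eq:bl}, these prove \eqref{eq:entropy}.
\end{IEEEproof}

\begin{theorem}\label{thm:upper}
Let $(L,K,N)$ be tight. For almost every $G$ and every $H$, we have $C(P)\le D^*\log P+O(1)$ as $P\to\infty$. This holds even if the relays are merged into one node.
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
Let $R_k$ be the sum rate of cluster $k$. Define
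\[
S_k=\frac{K-1}{K}R_k,\qquad\rho_k=\frac1nI(W_k;Y_k^n).
\]
For a user $u$ in cluster $k$, Fano's inequality gives
\begin{equation}\label{eq:fano}
I(W_k;Y_u^n|W_u)\ge n(R_k-R_u)-o(n).
\end{equation}
The left side is at most $n\rho_k$. The average of $R_k-R_u$ over the cluster is $S_k$. Hence
\begin{equation}\label{eq:rho}
\rho_k\ge S_k-o(1).
\end{equation}
With sums taken over the users of cluster $k$, we also have
\begin{subequations}
\begin{align}
h(Y_k^n)&\le n\rho_k+\sum_uh(Y_u^n|W_k)\\
&=n\rho_k+\sum_u\big[h(Y_u^n|W_u)-I(W_k;Y_u^n|W_u)\big]\\
&\le n\big[\rho_k+K\log P-KS_k+O(1)\big],\label{eq:hk}
\end{align}
\end{subequations}
where \eqref{eq:hk} follows from the power constraint and \eqref{eq:fano}.

Let $W$ denote all the messages. Then
\begin{subequations}
\begin{align}
n\sum_k\rho_k&\le I(W;Y^n)\label{eq:a}\\
&\le\sum_tI(X[t];Y[t]\,|\,Y^{t-1})\label{eq:b}\\
&\le\frac{N}{KL}\sum_{k,t}I(X[t];Y_k[t]\,|\,Y^{t-1})+nc\label{eq:c}\\
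&\le\frac{N}{KL}\sum_kh(Y_k^n)+O(n).\label{eq:d}
\end{align}
\end{subequations}
Here \eqref{eq:a} holds because the $W_k$ are independent, and \eqref{eq:b} because the downlink noise at time $t$ is independent of $(W,Y^{t-1},X[t])$. Step \eqref{eq:c} is Lemma~\ref{lem:entropy}, applied conditionally on $Y^{t-1}$. Step \eqref{eq:d} uses $h(Y_k[t]|Y^{t-1})\le h(Y_k[t]|Y_k^{t-1})$.

Substituting \eqref{eq:hk} into \eqref{eq:d} gives
\[
\Big(1-\frac{N}{KL}\Big)\sum_k\rho_k+\frac NL\sum_kS_k\le N\log P+O(1).
\]
Since $N\le KL$, we may apply \eqref{eq:rho} and let $n\to\infty$. This yields
\[
\frac{\Lambda}{KL}\cdot\frac{K-1}{K}\sum_kR_k\le N\log P+O(1),
\]
which is the claim. No step used the way in which the relays form $X[t]$ from their past observations.
\end{IEEEproof}

\section{Fields and Linear Channels}\label{sec:fields}

We now assume only that $N\le KL$. This section turns one use of each hop into one use of a nearly noiseless linear channel over a finite field. The symbols $c$ and $C$ denote positive constants that do not depend on $P$ or on the transmitted data. They may change from line to line.

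\subsection{Two Approximation Lemmas}

Call $\beta\in\C^m$ \emph{extremal} if for every $\epsilon>0$ there is $c>0$ such that
\begin{equation}\label{eq:extremal}
|\beta^Tz|\ge c\|z\|^{1-m-\epsilon}\quad\text{for all }z\in\Zi^m\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem:extremal}
Let $m\ge2$, and let the entries of $\beta(x)\in\C^m$ be linearly independent rational functions of complex variables $x$. Then $\beta(x)$ is extremal for almost every $x$.
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:extremal}]
The set on which $\beta$ is defined is open and connected. Regard $z\mapsto\beta(x)^Tz$ as a real $2\times2m$ matrix, and let $V\ne\{0\}$ be a real subspace of $\C^m$. By linear independence, the image of $V$ has dimension at least $1$ for some $x$. If $\dim V>m$, then $V\cap\mathrm iV$ contains a complex line, and the image has dimension $2$ for some $x$. In both cases the dimension is at least $(\dim V)/m$, so Lemma~\ref{lem:abrs} applies.
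\end{IEEEproof}

\begin{lemma}\label{lem:transfer}
Let $\beta\in\C^m$ be extremal and let $\epsilon>0$. There is a constant $C$ with the following property. For every $Q\ge1$ and $\tau\in\C^m$, some $x\in\C$ with $|x|\le CQ^{m-1+\epsilon}$ makes $x\beta$ lie within distance $C/Q$ of $\tau+\Zi^m$.
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:transfer}]
Consider the lattice of vectors
\[
\big(z/Q,\;Q^{m-1+\epsilon}\beta^Tz\big),\qquad z\in\Zi^m.
\]
Its nonzero vectors have norm at least $\min\{1,c\}$: use the first component if $\|z\|\ge Q$, and \eqref{eq:extremal} otherwise. Its dual consists of the functionals $z\mapsto\operatorname{Re}(b^Tz)$ with $b\in\Zi^m$.

By Lemma~\ref{lem:ban}, for some such $b$ the functional $\operatorname{Re}((\tau-b)^Tz)$ has norm at most $C$ on the span of the lattice. So there are $\alpha\in\C^m$ and $y\in\C$ with $\|(\alpha,y)\|\le C$ and
\[
\tau-b=\alpha/Q+yQ^{m-1+\epsilon}\beta.
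\]
Take $x=yQ^{m-1+\epsilon}$.
\end{IEEEproof}

\subsection{Splitting the Channel Matrix}

Place the users on a cycle. For $j\in\{1,\dotsc,KL\}$, let the \emph{window} $A_j$ be the set of $N$ consecutive users starting at the $j$-th. Every user lies in exactly $N$ windows.

A \emph{stream} is a pair $(j,a)$ with $a\in A_j$. It belongs to the cluster of $a$. Each cluster therefore has $KN$ streams, and each user lies outside $KL-N$ windows. These two numbers add up to $\Lambda$.

For window $j$, introduce the $KLN$ formal variables
\[
\xi=(\xi_{ra})_{1\le r\le N,\,a\in A_j},\qquad
\zeta=(\zeta_{ur})_{u\notin A_j,\,1\le r\le N}.
\]
We view $\xi$ as a square matrix and put $\zeta_{ur}=0$ for $u\in A_j$. The index $j$ is suppressed on these variables. Let $\M_s$ be the set of Laurent monomials in them with all exponents in $[-s,s]$, so that $|\M_s|=(2s+1)^{KLN}$. A polynomial \emph{on $\M_s$} is a linear combination of these monomials, and we identify it with its coefficient vector. Fix an integer $s\ge1$ and set
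\begin{equation}
m=\Lambda\,|\M_{s+1}|.
\end{equation}

Let $(B,\delta)$ be one of the two pairs
\begin{equation}\label{eq:pairs}
(\adj\xi,\ \det\xi)\qquad\text{or}\qquad(\xi^T,\ 1).
\end{equation}
In either case, the rows of $B$ are indexed by $a\in A_j$ and its columns by $r$. Its entries are integer polynomials of degree at most one in each variable.

For a user $u$ and a relay $r$, define a linear map $E_{ur}$ as follows. Its input is a tuple $t=(t_j)_j$ of polynomials on $\M_s$, one for each window. Its output consists of $\Lambda$ polynomials on $\M_{s+1}$:
\begin{equation}\label{eq:E}
\begin{aligned}
&B_{ar}\,t_j&&\text{for each stream $(j,a)$ with $a\sim u$},\\
&\zeta_{ur}\,t_j&&\text{for each $j$ with $u\notin A_j$}.
\end{aligned}
\end{equation}
Thus $E_{ur}$ is an integer matrix with $m$ rows, and it does not depend on the channel gains.

\begin{lemma}\label{lem:split}
For either pair in \eqref{eq:pairs} and almost every $G\in\C^{KL\times N}$, there are a vector $\gamma$ and extremal vectors $\beta_u\in\C^m$, $u\in\mathcal U$, such that
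\begin{equation}\label{eq:split}
G_{ur}\gamma^T=\beta_u^TE_{ur}\qquad\text{for all $u$ and $r$}.
\end{equation}
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:split}]
For each window $j$, introduce a free complex parameter $\nu_j$ and a matrix $\Theta_j$ with rows indexed by $\mathcal U$ and columns by $A_j$. The entry $\Theta_j(u,a)$ is a free complex parameter if $u\sim a$, and is zero otherwise.

Let $\Theta_j'$ and $G_j'$ be the square submatrices of $\Theta_j$ and $G$ with rows in $A_j$. Both are invertible for generic parameters; note that the diagonal entries of $\Theta_j'$ are free. We assign values $(\xi_j,\zeta_j)$ to the variables of window $j$ by requiring
\begin{equation}\label{eq:decomp}
\delta(\xi_j)\,G=\Theta_jB(\xi_j)+\zeta_j .
\end{equation}
The rows in $A_j$ say that $B(\xi_j)/\delta(\xi_j)=(\Theta_j')^{-1}G_j'$. So $\xi_j$ is the inverse of the right side for the first pair in \eqref{eq:pairs}, and its transpose for the second. The other rows then determine $\zeta_j$.

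Conversely, \eqref{eq:decomp} expresses $G$ rationally in terms of $(\xi_j,\zeta_j,\Theta_j)$. Hence, for each fixed $j$, the change of variables
\[
(G,\Theta_j)\longleftrightarrow(\xi_j,\zeta_j,\Theta_j)
\]
is birational. In particular, the entries of $\xi_j$ and the free entries of $\zeta_j$ and $\Theta_j$ are algebraically independent.

Define $\gamma$ by
\[
\gamma^Tt=\sum_j\nu_j\,\delta(\xi_j)\,t_j(\xi_j,\zeta_j).
\]
In the order of \eqref{eq:E}, and with $\mu$ ranging over $\M_{s+1}$, let the entries of $\beta_u$ be
\[
\begin{aligned}
&\nu_j\,\Theta_j(u,a)\,\mu(\xi_j,\zeta_j)&&\text{for each $(j,a)$ with $a\sim u$},\\
&\nu_j\,\mu(\xi_j,\zeta_j)&&\text{for each $j$ with $u\notin A_j$}.
\end{aligned}
\]
Multiply entry $(u,r)$ of \eqref{eq:decomp} by $\nu_jt_j(\xi_j,\zeta_j)$ and sum over $j$. The result is $G_{ur}\gamma^Tt=\beta_u^TE_{ur}t$, which proves \eqref{eq:split}.

The entries of $\beta_u$ are rational functions of $(G,(\Theta_j,\nu_j)_j)$. Those with the same $j$ are distinct Laurent monomials in algebraically independent quantities. Those with different $j$ carry different free factors $\nu_j$. They are therefore linearly independent. By Lemma~\ref{lem:extremal}, all the $\beta_u$ are extremal for almost every $(G,(\Theta_j,\nu_j)_j)$. Fubini's theorem completes the proof.
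\end{IEEEproof}

\subsection{The Two Linear Channels}

Fix $\epsilon>0$. For large $P$, let $q$ be the largest prime with $q\equiv3\pmod4$ and $q^{m+2\epsilon}\le\sqrt P$. Then $\F=\Zi/q\Zi$ is a field with $q^2$ elements. By the prime number theorem for arithmetic progressions,
\begin{equation}\label{eq:size}
\lim_{P\to\infty}\frac{\log|\F|}{\log P}=\frac{1}{m+2\epsilon}.
\end{equation}
We \emph{lift} an element of $\F$ to the Gaussian integer with real and imaginary parts in $\{0,\dotsc,q-1\}$ that represents it. In the next two lemmas, all inputs and outputs are polynomials over $\F$, and the power constraint is met in every channel use.

\begin{lemma}[Downlink]\label{lem:down}
For almost every $G$, one channel use can perform the following task. Each relay $r$ inputs an arbitrary polynomial $t_{j,r}$ on $\M_s$ for every window $j$. For every stream $(j,a)$ of its cluster, user $u$ outputs
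\begin{equation}\label{eq:down}
\sum_{r}(\adj\xi)_{ar}\,t_{j,r}.
\end{equation}
The output is correct whenever $|Z_u|<cq^\epsilon$.
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:down}]
Apply Lemma~\ref{lem:split} with the first pair in \eqref{eq:pairs}. Relay $r$ lifts its coefficients to a vector $t_r$ and sends $X_r=\lambda\gamma^Tt_r$. The choice $\lambda=\sqrt P/(Cq)$ meets the power constraint. By \eqref{eq:split},
\[
Y_u=\lambda\beta_u^Tz_u+Z_u,\qquad z_u=\sum_rE_{ur}t_r\in\Zi^m .
\]
We have $\|z_u\|\le Cq$. By \eqref{eq:extremal}, distinct vectors of this size give noiseless outputs that differ by at least
\[
c\lambda q^{1-m-\epsilon}\ge c\sqrt P\,q^{-m-\epsilon}\ge cq^\epsilon .
\]
So nearest-point detection recovers $z_u$ under the stated condition. By \eqref{eq:E}, the reduction of $z_u$ modulo $q$ contains \eqref{eq:down}.
\end{IEEEproof}

\begin{lemma}[Uplink]\label{lem:up}
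For almost every $H$, one channel use can perform the following task. Each user $u$ inputs an arbitrary polynomial $p_{u,j,a}$ on $\M_{s-1}$ for every stream $(j,a)$ of its cluster. For every window $j$, relay $r$ outputs
\begin{equation}\label{eq:up}
t_{j,r}=\sum_{a\in A_j}\xi_{ra}\,\sigma_{j,a},\quad\text{where }\ \sigma_{j,a}=\sum_{u\sim a}p_{u,j,a}.
\end{equation}
The output is correct whenever $|Z_r|<cq^\epsilon$.
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:up}]
Apply Lemma~\ref{lem:split} to $H^T$, with the second pair in \eqref{eq:pairs}. Transposing \eqref{eq:split} gives
\begin{equation}\label{eq:dual}
H_{ru}\gamma=E_{ur}^T\beta_u .
\end{equation}
Write $[\mu]p$ for the coefficient of the monomial $\mu$ in $p$. User $u$ forms a vector $w_u\in\Zi^m$, indexed like the output of $E_{ur}$. The entry for stream $(j,a)$ and monomial $\mu$ is the lift of $[\mu^{-1}]p_{u,j,a}$. The entries corresponding to the second line of \eqref{eq:E} are zero.

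Let $Q=\kappa q$, where $\kappa$ is a large constant. By Lemma~\ref{lem:transfer}, user $u$ can find $x_u\in\C$ with
\[
x_u\beta_u\equiv w_u/q+e_u\pmod{\Zi^m},
\]
where $|x_u|\le CQ^{m-1+\epsilon}$ and $\|e_u\|\le C/Q$. It sends $X_u=\lambda x_u$ with $\lambda=\sqrt P/(CQ^{m-1+\epsilon})$. Note that $\lambda\ge cq^{1+\epsilon}$.

Relay $r$ computes the vector $q\gamma Y_r/\lambda$. By \eqref{eq:dual}, and because $E_{ur}$ is an integer matrix, each coordinate satisfies, modulo $q\Zi$,
\[
\frac{q\gamma Y_r}{\lambda}\equiv\sum_uE_{ur}^Tw_u+q\sum_uE_{ur}^Te_u+\frac{q\gamma Z_r}{\lambda}.
\]
The second term has norm at most $C/\kappa$, with $C$ independent of $\kappa$, and we fix $\kappa$ so that this is below $1/4$. The third term has norm below $1/4$ when $|Z_r|<cq^\epsilon$. Rounding and reducing modulo $q$ then recovers $\sum_uE_{ur}^Tw_u$ over $\F$.

It remains to identify this vector. Here $B_{ar}=\xi_{ra}$, so $E_{ur}$ sends the monomial $\mu\in\M_s$ of window $j$ to the monomial $\xi_{ra}\mu$ of stream $(j,a)$. Hence the entry of $\sum_uE_{ur}^Tw_u$ at $(j,\mu)$ is
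\[
\sum_{a\in A_j}\sum_{u\sim a}[\xi_{ra}^{-1}\mu^{-1}]\,p_{u,j,a}=[\mu^{-1}]\,t_{j,r}.
\]
The polynomial $t_{j,r}$ is on $\M_s$, and $\M_s$ is closed under inversion. So the relay has all of its coefficients.
\end{IEEEproof}

\begin{remark}
In the two lemmas, the variables $\xi$ and $\zeta$ are evaluated at unrelated numbers, taken from $G$ and from $H$ respectively. Only formal polynomials pass from one hop to the other. This is why the downlink can invert the uplink although no relay performs a matrix operation.
\end{remark}

\section{Achievable Degrees of Freedom of Functional-Decode-Forward}\label{sec:fdf}

Let $\eta=\eta(P)$ be the probability that a noise sample violates the stricter of the two conditions in Lemmas~\ref{lem:down} and~\ref{lem:up}. Then $\eta\to0$ as $P\to\infty$. For large $P$ and all large $n$, the Gilbert--Varshamov bound provides a linear code over $\F$ of length $n$, minimum distance at least $5\eta n$, and dimension
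\begin{equation}\label{eq:gv}
\ell\ge n\Big(1-5\eta-\frac1{\log|\F|}\Big).
\end{equation}
This code corrects any $2\eta n$ symbol errors. All nodes use it.

The users send $T$ messages each in $T+1$ blocks. What the relays decode in one block is forwarded in the next. As in~\cite{ojk}, a block consists of $K-1$ sub-blocks, here of $n$ channel uses each. We describe the handling of one message from every user.

\subsection{On the Uplink}

A message is an array over $\F$ with $\ell$ columns and $KN|\M_{s-1}|$ rows. There is one row for each stream of the user's cluster and each monomial of $\M_{s-1}$. The user encodes every row with the linear code. Each of the $n$ resulting columns is a valid input for Lemma~\ref{lem:up}.

Number the users of cluster $k$ as $(k,1),\dotsc,(k,K)$. In sub-block $i$, the users $(k,i)$ and $(k,i+1)$ of every cluster input their encoded columns in order. All other users input zero polynomials. The polynomials $\sigma_{j,a}$ of cluster $k$ then form the encoding of
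\begin{equation}\label{eq:sum}
W_{k,i}+W_{k,i+1}.
\end{equation}

Each coefficient of $t_{j,r}$ in \eqref{eq:up} is a fixed $\F$-linear function of the inputs. Over the sub-block, it therefore traces out a codeword. Relay $r$ decodes these codewords and obtains all $n$ values of $t_{j,r}$, for every $j$.

\subsection{On the Downlink}

In sub-block $i$ of the next block, relay $r$ inputs these $n$ values of $(t_{j,r})_j$ to the channel of Lemma~\ref{lem:down}. They are on $\M_s$, as that lemma requires. The coefficients of \eqref{eq:down} again trace out codewords, which the users decode. Since $(\adj\xi)\,\xi=(\det\xi)I$, each user obtains
\begin{equation}\label{eq:det}
\sum_r(\adj\xi)_{ar}\sum_{a'\in A_j}\xi_{ra'}\,\sigma_{j,a'}=(\det\xi)\,\sigma_{j,a}
\end{equation}
for every stream $(j,a)$ of its cluster.

\subsection{Decoding of Other Users' Messages}

Laurent polynomials over $\F$ form an integral domain, and $\det\xi$ is a nonzero element of it. So \eqref{eq:det} determines $\sigma_{j,a}$. Every user of cluster $k$ thus learns \eqref{eq:sum} for $i=1,\dotsc,K-1$. Starting from its own message, it subtracts along this chain in both directions and recovers the other $K-1$ messages.

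\subsection{Probability of Error}

Suppose that, in every sub-block, every node sees at most $2\eta n$ noise samples that violate the conditions of Lemmas~\ref{lem:down} and~\ref{lem:up}. Then every decoding step above is correct. This event depends only on the noise. For fixed $P$ and $T$, its probability tends to one as $n\to\infty$, by the law of large numbers and the union bound.

By \eqref{eq:gv}, each user therefore achieves the rate
\[
\frac{T}{T+1}\cdot\frac{KN|\M_{s-1}|}{K-1}\Big(1-5\eta-\frac1{\log|\F|}\Big)\log|\F|.
\]
Let $T\to\infty$, divide by $\log P$, and let $P\to\infty$. By \eqref{eq:size}, the DoF of each user is at least
\[
\frac{KN\,(2s-1)^{KLN}}{(K-1)\big[\Lambda(2s+3)^{KLN}+2\epsilon\big]}.
\]
As $s\to\infty$, this tends to $KN/((K-1)\Lambda)=D^*/(KL)$. Only countably many values of $s$ are used, so the excluded channel gains still form a null set.

\subsection{The Degrees of Freedom of the Network}

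Combining this lower bound with Theorem~\ref{thm:upper} gives our main result.

\begin{theorem}\label{thm:main}
Let $N\le KL$. For almost every $(H,G)$, the $(L,K,N)$ network with distributed relays satisfies
\begin{equation}
D\ge\frac{K^2LN}{(K-1)\big(KL+(K-1)N\big)}.
\end{equation}
Equality holds whenever $(L,K,N)$ is tight, and in particular in the three cases of Lemma~\ref{lem:tight}. In the tight case, the DoF is attained with equal rates and without feedback, and relay cooperation does not increase it.
\end{theorem}

For $N\ge KL$, we have $D=KL/(K-1)$. Indeed, $KL$ relays suffice to achieve this, and no user can receive more than one DoF.

\begin{corollary}\label{cor:pairs}
For $L$ pairs of users, $N$ distributed relays, and almost all channel gains,
\begin{equation}
D=\begin{cases}\dfrac{4LN}{2L+N},&2\le N\le2L-2,\\[2mm] 2L,&N\ge2L.\end{cases}
\end{equation}
\end{corollary}

For fixed $N\ge2$, this tends to $2N$ as $L\to\infty$. So with many pairs, each distributed relay supports nearly two DoF, as the lone relay does in the two-way relay channel.

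\begin{remark}
The proofs exclude a null set of matrices $H$ and, separately, a null set of matrices $G$. The results therefore also hold for almost every reciprocal channel, where $G=H^T$.
\end{remark}

\begin{remark}\label{rem:mimo}
Suppose that each user has $M$ antennas and that the relays have $N\le KLM$ antennas in total. Treating every antenna as a separate node gives $LM$ clusters, and achieves $D^*$ with $L$ replaced by $LM$. If $(L,KM,N)$ is tight, the same value is an upper bound. To see this, replace $N/(KL)$ by $N/(KML)$ in Lemma~\ref{lem:entropy} and in \eqref{eq:c}--\eqref{eq:d}, and replace $K\log P$ by $KM\log P$ in \eqref{eq:hk}.
\end{remark}

\section{A Case Study: The Two-Way $N\times N\times N$ Network}\label{sec:case}

When $L=N\ge2$, we have $2\le N\le2L-2$, and Corollary~\ref{cor:pairs} gives the following.

\begin{corollary}\label{cor:nnn}
For every $N\ge2$ and almost all channel gains, the two-way $N\times N\times N$ network has $4N/3$ sum DoF. In particular, the two-way $2\times2\times2$ network has $8/3$ DoF without caches.
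\end{corollary}

If every node has $M$ antennas, the answer is $4NM/3$. This follows from Remark~\ref{rem:mimo}, because tensoring the projections with $I_M$ shows that $(N,2M,NM)$ is tight.

Table~\ref{tab} compares Corollary~\ref{cor:nnn} with the earlier bounds. The lower bound is improved for every $N\ge2$, and the upper bound for every odd $N\ge3$.

\begin{table}[h]
\centering
\caption{Sum DoF of the two-way $N\times N\times N$ network}
\label{tab}
\begin{tabular}{l|cccc}
$N$&2&3&4&5\\\hline
One-way operation~\cite{gou222,and}&2&3&4&5\\
Upper bound~\cite{aaw,liutao}&$8/3$&$9/2$&$16/3$&$50/7$\\
Exact value&$8/3$&$4$&$16/3$&$20/3$
\end{tabular}
\end{table}

The value $2/3$ per user can be read off \eqref{eq:E}. Here $K=2$, so each user must resolve $2N$ desired polynomials and $N$ polynomials of aligned interference.

The same ratio is visible on the uplink in the following identity, which is only an illustration and is not used in the proofs. Choose a scalar $\omega\neq0$, and write the channel matrices from the two sides as $U+\omega V$ and $U-\omega V$. Let the two sides send $p_1+p_2/\omega$ and $-p_1'+p_2'/\omega$. Without noise, the relays receive
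\begin{multline*}
\omega\,V(p_1+p_1')+\omega^{-1}\,U(p_2+p_2')\\
+\big[U(p_1-p_1')+V(p_2-p_2')\big].
\end{multline*}
Two of the three directions $\omega$, $\omega^{-1}$, and $1$ carry only sums of partners' signals. All the differences fall in the third. Theorem~\ref{thm:upper} shows that no strategy can avoid losing one dimension in three.

\section{Conclusion}\label{sec:conclusion}

We have extended functional-decode-forward from one relay to many relays that cannot cooperate. Each relay decodes one linear equation in the pairwise sums for every window, and the downlink solves these equations on the way to the users. The strategy achieves the sum DoF for every tight triple $(L,K,N)$. In particular, the two-way $N\times N\times N$ network has $4N/3$ DoF, one third more than its one-way counterpart.

Some cases are not settled here. For pairs with $N\ge2$, the only one is $N=2L-1$, where we know that $2L(4L-2)/(4L-1)\le D\le2L$. For larger clusters and triples with $N<KL$ that are not tight, we have proved only the lower bound. Like other results based on real alignment, ours are asymptotic in the power and assume exact channel knowledge.

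\end{document}
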